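\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BCAT}{\mathrm{BCAT}}
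\newcommand{\Wu}{\mathrm{Wu}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tar}{tar}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\kerv}{kerv}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Stable equivalence relations on even-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprowski, Nicholson and Vesel\'a expressed several stable equivalence relations on oriented, almost spin $4$-manifolds as bordism over the normal $1$-type modulo a subgroup. We extend their theorem to all closed $4$-manifolds, smooth or topological. In every dimension $2n\ge4$, we give complete obstructions to (simple) homotopy equivalence up to connected sum with copies of $S^n\times S^n$, with no hypothesis on the fundamental group or the normal bundle. We show that $4$ is the only such dimension in which the answer is always bordism modulo a subgroup.

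As an application, in every even dimension at least four we construct closed smooth manifolds with abelian fundamental group which are homotopy equivalent, but which never become simple homotopy equivalent under stabilisation.
\end{abstract}

\maketitle

\section{Introduction}

For a closed $2n$-manifold $M$, write $M_k=M\#k(S^n\times S^n)$. A relation holds between $M$ and $M'$ \emph{up to stabilisations} if it holds between $M_k$ and $M'_{k'}$ for some $k,k'\ge0$. Kreck \cite{Kr99} showed that isomorphism up to stabilisations is a bordism problem: the manifolds must have the same normal $(n-1)$-type $\xi$, and must admit normal smoothings which agree in $\Omega_{2n}(\xi)$. More generally, for a subgroup $A\le\Omega_{2n}(\xi)$, call $M$ and $M'$ \emph{$\xi$-bordant mod $A$} if $[M]-[M']\in A$ for some normal smoothings.

Building on work of Teichner \cite{Te92} and Davis \cite{Da05}, Kasprowski, Nicholson and Vesel\'a \cite[Theorems~A and~3.2]{KNV25} matched six geometric relations with six subgroups $A$, for oriented $4$-manifolds with spin universal cover. Among these relations are homotopy equivalence and simple homotopy equivalence up to stabilisations. In this article we remove the hypotheses on the manifolds, and treat the three homotopy-theoretic relations in all even dimensions.

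We start in dimension four. The normal $1$-type $\xi=\xi(\pi,w_1,w_2)$ of $M$ is determined by $\pi=\pi_1(M)$, the orientation character $w_1$, and the class $w_2\in H^2(\pi;\Z/2)$ which pulls back to the second Stiefel--Whitney class of the \emph{normal} bundle. If the universal cover is not spin, there is no such class and we put $w_2=\infty$. The James spectral sequence gives a filtration
\[F_{0,4}\le F_{2,2}\le F_{3,1}\le\Omega_4(\xi).\]
For $X\in\{s,h\}$, the assembly map in degree four is
\[\kappa^X=I_0+\kappa_2^X\colon\ \cH:=H_0(\pi;\Z^{w_1})\oplus H_2(\pi;\Z/2)\longrightarrow L_4^X(\Z\pi,w_1).\]
For $w_2\ne\infty$ we construct, in the topological category, an epimorphism $j\colon\cH\to F_{2,2}$. The element $j(m,x)$ is characterised by three properties: its image in $E^\infty_{2,2}$ is represented by $x$, its Kirby--Siebenmann invariant is $m+\langle w_2,x\rangle$ mod $2$, and its signature is $8m$ if $w_1=0$. We write $[\ker\kappa^X]$ for $j(\ker\kappa^X)$ in the topological category, and for the preimage of this group under the forgetful map in the smooth category. Finally, let $\varepsilon=[*\CP^2]-[\CP^2]$ in the topological category and $\varepsilon=0$ in the smooth category.

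\begin{thmx}\label{thm:A}
Let $M$, $M'$ be closed $4$-manifolds, both smooth or both topological, with normal $1$-type $\xi=\xi(\pi,w_1,w_2)$. In each row of the table, the relation on the right holds if and only if $M$ and $M'$ are $\xi$-bordant modulo the subgroup on the left.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\normalfont
\begin{tabular}{rllp{8.6cm}}
 & $w_2\ne\infty$ & $w_2=\infty$ & \\ \hline
(i) & $0$ & $0$ & $M_k\cong M'_{k'}$ for some $k,k'$\\
(ii) & $F_{0,4}$ & $\langle[L_0]\rangle$ & $M\#L\cong M'\#L'$ with $L,L'$ simply connected and spin\\
(iii) & $[\ker\kappa^s]$ & $\langle\varepsilon\rangle$ & Some $M_k$ and $M'_{k'}$ are simple homotopy equivalent\\
(iv) & $[\ker\kappa^h]$ & $\langle\varepsilon\rangle$ & Some $M_k$ and $M'_{k'}$ are homotopy equivalent\\
(v) & $F_{2,2}$ & $\langle\varepsilon,8[\CP^2]\rangle$ & Some $M_k$ admits a $2$-connected degree one normal map to some $M'_{k'}$\\
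(vi) & $F_{3,1}$ & $F_{3,1}$ & $M\#K\cong M'\#K'$ with $K,K'$ simply connected, by a map whose effect on $\pi_1$ respects the classes $w_2$ of $M$ and $M'$
\end{tabular}
\end{center}
Here $L_0$ is the $K3$ surface in the smooth category and the $E_8$-manifold in the topological category.
\end{thmx}

\begin{remark}\label{rem:A}
\leavevmode
\begin{enumerate}[(a)]
\item In the smooth category with $w_1=0$, the group $[\ker\kappa^X]$ consists of the classes of signature zero in $F_{2,2}$ which are represented in $E^\infty_{2,2}$ by an element of $\ker\kappa_2^X\cap\ker\langle w_2,-\rangle$. This is the subgroup of \cite[Theorem~A]{KNV25}.
\item In the smooth category with $w_1\ne0$, it consists of \emph{all} classes in $F_{2,2}$ which are represented in $E^\infty_{2,2}$ by a solution $x$ of
\[\kappa_2^X(x)=I_0(\langle w_2,x\rangle).\]
In particular it contains $[K3]$, in accordance with the exotic structures of \cite{CS76,Kr84,KP25}.
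\item Davis expected his methods to extend to non-orientable manifolds \cite[Section~1]{Da05}. Hambleton and Hillman \cite{HH} compared normal invariants with bordism for a non-orientable manifold with fundamental group $\Z/4$.
\item The new content lies in (iii)--(v) for $w_2\ne\infty$. The other entries are quick consequences of Kreck's theorem; compare \cite[Theorem~2.3]{Da05} and \cite[Remark~1.1]{KNV25}. The condition on $w_2$ in (vi) is not stated in \cite{KNV25}, but it is needed even for orientable manifolds (Remark~\ref{rem:vi}).
\end{enumerate}
\end{remark}

\subsection{Stable equivalence relations in higher dimensions}

In higher dimensions the normal $(n-1)$-type is not a homotopy invariant, so we have to compare manifolds of different normal types. Let $\zeta\colon P\to\BG$ be the \emph{Spivak type} of $\xi$. It is defined like the normal $(n-1)$-type, with the Spivak fibration in place of the normal bundle. There is a homomorphism $\rho\colon\Omega_{2n}(\xi)\to\pi_{2n}(\Th\zeta)$ to the homotopy of its Thom spectrum. A \emph{matching} of two normal types is an equivalence $\phi\colon P\to P'$ over $\BG$. Every $n$-connected degree one normal map, and in particular every homotopy equivalence, induces a matching. A matching determines a homomorphism
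\[\partial^X_\phi\colon\pi_{2n+1}(\Th\zeta)\longrightarrow L^X_{2n}(\Z\pi,w_1),\]
which is a Mayer--Vietoris boundary followed by the surgery obstruction (Lemma~\ref{lem:MV}).

\begin{thmx}\label{thm:B}
Let $n\ge2$. Let $M$, $M'$ be closed $2n$-manifolds, both smooth or both topological, with normal smoothings in their normal $(n-1)$-types $\xi$, $\xi'$. Let $\phi$ be a matching.
\begin{enumerate}[\normalfont(a)]
\item The matching $\phi$ is induced by an $n$-connected degree one normal map $M_k\to M'_{k'}$, for some $k,k'$, if and only if $\phi_*\rho[M]=\rho[M']$.
\item In that case, the surgery obstruction of any such map represents an element
\[\Theta^X_\phi([M],[M'])\in\coker\partial_\phi^X\]
which depends only on the pair of bordism classes, and is additive in it. The element $\Theta^h_\phi$ (resp.\ $\Theta^s_\phi$) vanishes if and only if $\phi$ is induced by a homotopy equivalence (resp.\ a simple homotopy equivalence) $M_k\to M'_{k'}$, for some $k,k'$.
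\item If $\xi=\xi'$ and $\phi=\id$, the conditions in {\normalfont(a)} and {\normalfont(b)} say that $[M]-[M']$ lies in $\ker\rho$, respectively in the subgroup $A^X(\xi)=\{a\in\ker\rho\mid\Theta^X_{\id}(a,0)=0\}$.
\end{enumerate}
\end{thmx}

Thus $M$ and $M'$ are (simple) homotopy equivalent up to stabilisations if and only if both obstructions vanish for some matching. The two obstructions parallel the Levitt--Jones--Quinn sequence for Poincar\'e bordism (see \cite{HV93}), but our proof uses no surgery on Poincar\'e complexes. The second obstruction is sometimes elementary.

\begin{corollary}\label{cor:odd}
Let $M$, $M'$ be closed oriented manifolds of dimension $2n$, with $n$ even, whose fundamental groups are finite of odd order. They are oriented (simple) homotopy equivalent up to stabilisations if and only if they have the same signature and an orientation preserving matching carries $\rho[M]$ to $\rho[M']$.
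\end{corollary}

In dimension four every matching comes from an equivalence of normal types, and so Theorem~\ref{thm:B}(c) already gives the classification. It is natural to ask whether the formulation of Theorem~\ref{thm:A}(iv) persists in higher dimensions, for manifolds of the same normal type. It does not.

\begin{thmx}\label{thm:C}
For every $n\ge3$ there is a normal $(n-1)$-type $\xi$ of simply connected smooth $2n$-manifolds such that homotopy equivalence up to stabilisations differs from $\xi$-bordism mod $A$ for every subgroup $A\le\Omega_{2n}(\xi)$.
\end{thmx}

\subsection{Homotopy versus simple homotopy}

Nagy, Nicholson and Powell \cite{NNP23} found the first even-dimensional manifolds which are homotopy equivalent but not simple homotopy equivalent. For orientable manifolds with abelian fundamental group, see also \cite{Ni26}. In dimension four, there are smooth examples which survive all stabilisations, by \cite[Theorem~C]{KNV25} and a computation of Hambleton and \"Unl\"u \cite{HU26}. Kasprowski and Nicholson \cite{KN26} found such examples with finite fundamental group. These examples are orientable, and there are no smooth orientable ones with abelian fundamental group \cite[Theorem~1.6]{KNV25}. Without orientability, abelian groups suffice, and they do so in all even dimensions.

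\begin{thmx}\label{thm:D}
Let $n\ge2$, and let $m$ be a power of two which is sufficiently large in terms of $n$. There are closed, smooth, non-orientable $2n$-manifolds $M$, $M'$ with fundamental group $\Z\times\Z/m\times\Z/2$ which are homotopy equivalent, but not simple homotopy equivalent up to stabilisations.
\end{thmx}

In particular, rows (iii) and (iv) of Theorem~\ref{thm:A} differ for an abelian group, and the two decorations in Theorem~\ref{thm:B} give different classifications in every dimension $2n\ge4$.

\subsection*{Organisation of the paper}
Section~\ref{sec:background} collects what we need from modified and classical surgery. In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:B}, and deduce Theorem~\ref{thm:A} by a spectral sequence computation. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:higher} and~\ref{sec:simple}.

\subsection*{Conventions}
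We fix $n\ge2$ and $\CAT\in\{\OO,\Top\}$, and $\cong$ means diffeomorphism or homeomorphism accordingly. Manifolds are closed. They are connected unless they merely represent a bordism class. Topological manifolds carry the simple homotopy type of \cite[Essay~III]{KS77}, and we use topological transversality \cite{KS77,FQ90} freely. Fibres, pullbacks and pushouts are homotopy ones, and a map over a space includes the required homotopy.

\section{Surgery theory for even-dimensional manifolds}\label{sec:background}

\subsection{Normal types and Spivak types}

A map of connected spaces is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. It is \emph{$n$-coconnected} if it is injective on $\pi_n$ and bijective on $\pi_i$ for $i>n$. Every map has a Moore--Postnikov factorisation as an $n$-connected map followed by an $n$-coconnected one. Obstruction theory gives the following.

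\begin{lemma}\label{lem:lift}
Let $U\to V$ be an $n$-connected map over $Z$, and let $Y\to Z$ be $n$-coconnected. Then every map $U\to Y$ over $Z$ extends to $V$, uniquely up to homotopy over $Z$.
\end{lemma}

A \emph{normal $(n-1)$-type} is an $n$-coconnected fibration $\xi\colon B\to\BCAT$, where $B$ is homotopy equivalent to a connected complex with finite $n$-skeleton. A \emph{(normal) smoothing} of a $2n$-manifold $M$ is an $n$-connected lift $\wt\nu\colon M\to B$ of its stable normal bundle. Composition with the collapse map $M_k\to M$ gives a smoothing of $M_k$ in the same bordism class.

\begin{theorem}[{Kreck \cite{Kr99}; see \cite[Theorem~2.1]{Da05}}]\label{thm:kreck}
Every element of $\Omega_{2n}(\xi)$ is represented by a smoothing. Smoothings of $M$ and $M'$ are bordant if and only if there is an isomorphism $M_k\cong M'_{k'}$ which preserves them up to homotopy over $\BCAT$.
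\end{theorem}

Let $J\colon\BCAT\to\BG$ be the forgetful map. The Moore--Postnikov factorisation
\[J\xi\colon B\xrightarrow{\ q\ }P\xrightarrow{\ \zeta\ }\BG\]
defines the Spivak type $\zeta$. A Thom spectrum depends only on the underlying spherical fibration, so $q$ induces the map
\[\rho\colon\Omega_{2n}(\xi)\cong\pi_{2n}(\Th\xi)\longrightarrow\pi_{2n}(\Th\zeta).\]
The fibre $\Phi$ of $q$ is $(n-1)$-connected. Moreover $\pi_n(\Phi)$ is finitely generated, because $\pi_{n+1}(P)=\pi_{n+1}(\BG)$ and $\pi_n(B)\le\pi_n(\BCAT)$ are. So $\Phi$ has a finite $n$-skeleton.

\subsection{Bordism of normal maps}

A \emph{degree one normal map} is a map $f\colon M\to M'$ covered by a map of stable $\CAT$ bundles $\nu_M\to\eta$, where $w_1(\eta)=w_1(M')$, which carries a twisted fundamental class to a twisted fundamental class. A homotopy equivalence is a degree one normal map with $\eta=(f^{-1})^*\nu_M$.

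By uniqueness of the Spivak fibration \cite[Section~3]{Wa67}, there is a unique homotopy class of equivalences
\begin{equation}\label{eq:spivak}
J\eta\simeq J\nu_{M'}
\end{equation}
which carries the image of the collapse class of $M$ to the collapse class of $M'$. This makes $f$ a map over $\BG$. Suppose that $f$ is $n$-connected, and that $\wt\nu,\wt\nu'$ are smoothings of $M,M'$. By Lemma~\ref{lem:lift} there is a unique $\phi\colon P\to P'$ over $\BG$ with $\phi q\wt\nu\simeq q'\wt\nu'f$ over $\BG$. It is both $n$-connected and $n$-coconnected, so it is an equivalence. This is the matching \emph{induced by $f$}. If the manifolds are oriented, then the smoothings orient $\zeta$ and $\zeta'$, and $f$ preserves orientations exactly when $\phi$ does.

\begin{definition}
A \emph{bundle pair} on a space $D$ consists of stable $\CAT$ bundles $\eta,\eta'$ over $D$ and an equivalence $\tau\colon J\eta\simeq J\eta'$. Equivalently, it consists of $\eta'$ and a map $g\colon D\to\G/\CAT$.
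\end{definition}

The equivalence $\tau$ identifies $\Th\eta$ with $\Th\eta'$, and hence $\Omega_d(\eta')$ with $\Omega_d(\eta)$. To describe this geometrically, let $x=[N,e\colon N\to D]\in\Omega_d(\eta')$. Use $e^*\tau$ to regard the collapse class of $N$ as an element of $\pi_d(\Th e^*\eta)$. Transversality gives a degree one normal map
\[f_e\colon N_e\longrightarrow N\]
with target bundle $e^*\eta$ and normal invariant $ge$, unique up to normal bordism. For this map, \eqref{eq:spivak} is $e^*\tau$. The element of $\Omega_d(\eta)$ corresponding to $x$ is $[N_e,ef_e]$.

Let $D$ be connected, with $\pi=\pi_1(D)$ and $w_1=w_1(\eta')$. The surgery obstruction of $f_e$ defines the Sullivan--Wall homomorphism \cite[Theorem~13B.3]{Wa99}
\[\theta^X\colon\Omega_d(\eta')\longrightarrow L^X_d(\Z\pi,w_1).\]
It is natural in the bundle pair, and factors through the $w_1$-twisted oriented bordism of $B\pi\times\G/\Top$. For small $d$ we define it by Ranicki's quadratic signature \cite{Ra80}.

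\begin{lemma}\label{lem:realise}
Let $D$ be connected with finite $n$-skeleton. Every $x\in\Omega_{2n}(\eta')$ has a representative for which $e$ and $f_e$ are $n$-connected. If $\theta^h(x)=0$ (resp.\ $\theta^s(x)=0$), we may also take $f_e$ to be a homotopy equivalence (resp.\ a simple homotopy equivalence).
\end{lemma}

\begin{proof}
Surgery below the middle dimension makes first $e$, and then $f_e$, $n$-connected. Now $\pi_1(N)=\pi$, so $\theta^X(x)$ is the full surgery obstruction of $f_e$. For $n\ge3$ the last claim is the main theorem of surgery \cite{Wa99,KS77}. For $n=2$, stable surgery (\cite{CS71}, \cite[Theorem~4]{KT01}) shows that $f_e\#\id_{k(S^2\times S^2)}$ is normally bordant to a (simple) homotopy equivalence for some $k$. This is the normal map associated with $N_k\to N\to D$, which also represents $x$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

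\subsection{All even dimensions}

Fix $\xi$, $\xi'$ and a matching $\phi$, and use $\phi$ to identify $P$ with $P'$. The pullback
\[D=B\times_PB'\]
carries a bundle pair, with $\eta$ and $\eta'$ pulled back from $\xi$ and $\xi'$. The projections to $B'$ and $B$ have fibres $\Phi$ and $\Phi'$. So they are $n$-connected, and $D$ has a finite $n$-skeleton. Write $\Omega(\phi)=\Omega_{2n}(\eta')\cong\Omega_{2n}(\eta)$. The projections induce maps
\[\Omega_{2n}(\xi)\xleftarrow{\ \dom\ }\Omega(\phi)\xrightarrow{\ \tar\ }\Omega_{2n}(\xi'),\]
which send $[N,e]$ to the classes of the domain and the target of $f_e$.

\begin{lemma}\label{lem:geom}
Let $M$, $M'$ have smoothings in $\xi$, $\xi'$, and let $S$ be the set of $x\in\Omega(\phi)$ with $\dom x=[M]$ and $\tar x=[M']$.
\begin{enumerate}[\normalfont(a)]
\item If $f\colon M_k\to M'_{k'}$ is an $n$-connected degree one normal map inducing $\phi$, then its surgery obstruction is $\theta^X(x)$ for some $x\in S$.
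\item If $S$ is non-empty, then such a map $f$ exists. If $S$ meets $\ker\theta^h$ (resp.\ $\ker\theta^s$), then $f$ can be taken to be a homotopy equivalence (resp.\ a simple one).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $k=k'=0$. Let $\eta_f\colon M'\to\BCAT$ be the target bundle of $f$. By Lemma~\ref{lem:lift}, it has a lift $u\colon M'\to B$ with $uf\simeq\wt\nu$ over $\BCAT$. By means of \eqref{eq:spivak}, both $qu$ and $q'\wt\nu'$ are maps $M'\to P$ over $\BG$. They agree after composition with $f$, because $f$ induces $\phi$. By Lemma~\ref{lem:lift} they are therefore homotopic over $\BG$. The maps $u$, $\wt\nu'$ and this homotopy define $e\colon M'\to D$ such that $e^*\eta=\eta_f$ and $e^*\tau$ is \eqref{eq:spivak}. We may therefore take $f_e=f$, and $x=[M',e]$ is as required.

(b) Represent $x\in S$ as in Lemma~\ref{lem:realise}. The composites $N\to D\to B'$ and $N_e\to N\to D\to B$ are smoothings, and with respect to them $f_e$ induces $\phi$. They are bordant to $M'$ and $M$. By Theorem~\ref{thm:kreck}, for large $r$ there are isomorphisms preserving the smoothings which fit into
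\[M_k\cong(N_e)_r\xrightarrow{\ f_e\#\id\ }N_r\cong M'_{k'}.\]
This composite induces $\phi$, and it is a (simple) homotopy equivalence if $f_e$ is.
\end{proof}

Next we determine the image of $(\dom,\tar)$, and the values of $\theta^X$ on its kernel.

\begin{lemma}\label{lem:MV}
The image of $(\dom,\tar)$ is $\{(a,a')\mid\rho(a)=\rho(a')\}$. There is a homomorphism $\partial^X_\phi\colon\pi_{2n+1}(\Th\zeta)\to L^X_{2n}(\Z\pi,w_1)$ with image $\theta^X(\ker\dom\cap\ker\tar)$.
\end{lemma}

\begin{proof}
Let $Q=B\cup_DB'$, and let $\Th Q$ be the Thom spectrum of $Q\to P\to\BG$. There is a Mayer--Vietoris sequence
\[\pi_{2n+1}(\Th Q)\xrightarrow{\ \delta\ }\Omega(\phi)\xrightarrow{(\dom,\tar)}\Omega_{2n}(\xi)\oplus\Omega_{2n}(\xi')\longrightarrow\pi_{2n}(\Th Q).\]
The fibre of $Q\to P$ is the join $\Phi*\Phi'$, which is $2n$-connected. Hence $\pi_i(\Th Q)\to\pi_i(\Th\zeta)$ is bijective for $i=2n$ and surjective for $i=2n+1$. This proves the first claim. For the second, we show that $\theta^X\delta$ vanishes on the kernel of this surjection, and we let $\partial^X_\phi$ be the induced map.

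The kernel is the image of $\pi_{2n+2}(\Th\zeta,\Th Q)\cong H_{2n+2}(P,Q;\Z^{w_1})$. By the Serre spectral sequence, this group is generated by classes in the fibre over one point of $P$. By naturality of $\delta$, it therefore suffices to show that $\theta^X$ vanishes on
\[\ker\big(\pi^{\mathrm{st}}_{2n}((\Phi\times\Phi')_+)\to\pi^{\mathrm{st}}_{2n}(\Phi_+)\oplus\pi^{\mathrm{st}}_{2n}(\Phi'_+)\big)\cong\pi^{\mathrm{st}}_{2n}(\Phi\wedge\Phi')\cong\pi_n(\Phi)\otimes\pi_n(\Phi').\]
As $\Phi\times\Phi'$ is simply connected, these obstructions come from $L_{2n}(\Z)$. If $n$ is even they vanish, since the domain and the target both bound and so have signature zero. Suppose that $n$ is odd. As a topological bundle pair, the pair on $\Phi\times\Phi'$ is pulled back along a product map to $\G/\Top\times\G/\Top$. The displayed group maps to zero there, because $\pi_n(\G/\Top)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
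Part (a) follows from Lemmas~\ref{lem:geom} and~\ref{lem:MV}. By Lemma~\ref{lem:MV}, the formula
\[\Theta^X_\phi(\dom x,\tar x)=[\theta^X(x)]\in\coker\partial^X_\phi\]
defines a homomorphism. It vanishes on $([M],[M'])$ exactly when $S$ meets $\ker\theta^X$. So (b) follows from Lemma~\ref{lem:geom}.

Now let $\phi=\id$. The diagonal $B\to D$ sends $a\in\Omega_{2n}(\xi)$ to a class whose normal map is an identity. Thus $\Theta^X_{\id}(a,a)=0$, and $\Theta^X_{\id}(a,a')=\Theta^X_{\id}(a-a',0)$. This proves (c).
\end{proof}

We record the resulting formulae. With $\cN(\xi)=\ker\tar\le\Omega(\id)$, we have
\begin{equation}\label{eq:subgroups}
\ker\rho=\dom\cN(\xi),\qquad A^X(\xi)=\dom\big(\cN(\xi)\cap\ker\theta^X\big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
The conditions are necessary by Theorem~\ref{thm:B}(a). If they hold, choose $x\in S$. The oriented bordism group of $B\pi\times\G/\Top$ is the sum of that of $\G/\Top$ and an odd torsion group. The group $L^s_{2n}(\Z\pi)$ has no odd torsion \cite[Theorem~7.4]{Wa74}. So $\theta^s(x)$ comes from $L_{2n}(\Z)$, and it vanishes because the signatures agree. Now apply Lemma~\ref{lem:geom}(b).
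\end{proof}

\subsection{Dimension four}

Let $n=2$. For $w_2\neq\infty$, the space $B$ of $\xi(\pi,w_1,w_2)$ is the pullback of
\[B\pi\xrightarrow{(w_1,w_2)}K(\Z/2,1)\times K(\Z/2,2)\longleftarrow\BCAT,\]
where the second map is given by the Stiefel--Whitney classes. For $w_2=\infty$ one omits $K(\Z/2,2)$. See \cite[Section~2]{Da05}. Let $h_*$ be the bordism theory of the fibre of $B\to B\pi$. This is $\CAT$ spin bordism if $w_2\ne\infty$, and $\CAT$ oriented bordism otherwise. Filtering by the skeleta of $B\pi$ gives the James spectral sequence \cite{Te92}
\[E^2_{p,q}=H_p(\pi;h_q^{w_1})\Longrightarrow\Omega_{p+q}(\xi).\]

Stiefel--Whitney classes are defined on $\BG$, and $\G/\CAT$ is simply connected. It follows that $P$ is the same pullback with $\BG$ in place of $\BCAT$. Hence
\begin{equation}\label{eq:pullback}
B\simeq P\times_{\BG}\BCAT,
\end{equation}
and $B\to P$ is a principal $\G/\CAT$-fibration. For the identity matching we obtain
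\[D\simeq B\times\G/\CAT,\qquad\cN(\xi)\cong\pi_4(\Th\xi\wedge\G/\CAT).\]
So an element $x\in\cN(\xi)$ is represented by a null-bordant $\xi$-manifold $N$ with a map $g\colon N\to\G/\CAT$. We write $N_g\to N$ for the associated normal map, and $c\colon N\to B\pi$ for the reference map.

There are classes $\mathbf k\in H^2(\G/\Top;\Z/2)$ and $\mathbf l\in H^4(\G/\Top;\Z)$, with $\mathbf k\neq0$, such that
\[\ks(N_g)-\ks(N)\equiv\langle g^*(\mathbf l+\mathbf k^2),[N]\rangle\pmod 2,\]
and $\sigma(N_g)-\sigma(N)=8\langle g^*\mathbf l,[N]\rangle$ if $N$ is oriented. See \cite[p.~329]{KS77} and the proof of \cite[Proposition~3.6]{Da05}. Define
\[(\ell,\kerv)\colon\cN(\xi)\to\cH,\qquad \ell(x)=c_*(g^*\mathbf l\frown[N]),\quad\kerv(x)=c_*(g^*\mathbf k\frown[N]).\]
The second Wu class of $N$ is $w_2(\nu_N)$. So for $w_2\ne\infty$ we obtain
\begin{equation}\label{eq:ks}
\ks(\dom x)\equiv\ell(x)+\langle w_2,\kerv(x)\rangle\pmod2 .
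\end{equation}
If $w_1=0$, then $\sigma(\dom x)=8\ell(x)$ for every $w_2$.

The next lemma takes the place of Davis' theorem \cite[Theorem~3.12]{Da05}, which is the main input of \cite{KNV25}.

\begin{lemma}\label{lem:SS}
In both categories there is an exact sequence
\[\wt h_4(\G/\CAT)\longrightarrow\cN(\xi)\xrightarrow{\ \kerv\ }H_2(\pi;\Z/2)\longrightarrow0.\]
If $w_2\ne\infty$, then $\dom$ maps $\cN(\xi)$ onto $F_{2,2}$ and $\ker(\kerv)$ onto $F_{0,4}$, and the image of $\dom x$ in $E^\infty_{2,2}$ is represented by $\kerv(x)$.
\end{lemma}

\begin{proof}
The groups $\pi_i(\G/\CAT)$ are $0,\Z/2,0$ for $i=1,2,3$. So $\wt h_q(\G/\CAT)$ is zero for $q\le1$, and for $q=2$ it is $\Z/2$, generated by the essential map $S^2\to\G/\CAT$. It also vanishes for $q=3$. Indeed, $H_3(\G/\CAT;\Z)$ is a quotient of $\pi_3(\G/\CAT)=0$. The remaining term $H_2(\G/\CAT;h_1)$ is generated by the stable class of the composite of the Hopf map with $S^2\to\G/\CAT$, and this composite is null-homotopic.

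The spectral sequence of $D\to B\pi$ splits as the sum of the James spectral sequence and a spectral sequence
\begin{equation}\label{eq:SS}
H_p(\pi;\wt h_q(\G/\CAT))\Longrightarrow\pi_{p+q}(\Th\xi\wedge\G/\CAT)
\end{equation}
with local coefficients. In total degree four, only the terms $(0,4)$ and $(2,2)$ of \eqref{eq:SS} can be non-zero. Every differential into or out of the latter has zero source or target. Comparison with the mod $2$ Serre spectral sequence identifies the resulting map $\cN(\xi)\to H_2(\pi;\Z/2)$ with $\kerv$. This gives the exact sequence.

Now let $w_2\ne\infty$. Both projections $D\to B$ are maps over $P$, hence over $B\pi$. So $\dom$ induces a map from \eqref{eq:SS} to the James spectral sequence, given on coefficients by $\dom\colon\wt h_q(\G/\CAT)\to h_q$. For $q=2$ this is an isomorphism, since the essential map $S^2\to\G/\CAT$ corresponds to $T^2\to S^2$, where $T^2$ has a framing of Arf invariant one. For $q=4$ it is surjective, since the generator $L_0$ of $h_4$ is almost parallelisable and so admits a degree one normal map to $S^4$. As $h_3=0$, the remaining claims follow.
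\end{proof}

\begin{lemma}\label{lem:factor}
Let $\CAT=\Top$. Then $(\ell,\kerv)$ is surjective, and $\theta^X=\kappa^X\circ(\ell,\kerv)$ on $\cN(\xi)$. If $w_2\ne\infty$, then $\dom=j\circ(\ell,\kerv)$ for an epimorphism $j\colon\cH\to F_{2,2}$ with the properties stated in the introduction.
\end{lemma}

\begin{proof}
Let $y_0\in\wt h_4(\G/\Top)$ be given by the normal map $E_8\to S^4$. Then $\ell(y_0)=1$, which together with Lemma~\ref{lem:SS} gives surjectivity.

Let $x$ lie in the kernel of $(\ell,\kerv)$. It is the image of some $y\in\wt h_4(\G/\Top)$. If $w_1=0$, the integer $\ell(y)$ is zero. If $w_1\ne0$, it is even. In that case $2y_0$ maps to zero in $\cN(\xi)$, because $\pi_0(\Th\xi)=\Z/2$. So in either case we can arrange that $\ell(y)=0$. The signature detects both $L_4(\Z)$ and $\Omega_4^{\mathrm{TopSpin}}$. Therefore $\theta^X(x)=0$, and $\dom x=0$ if $w_2\ne\infty$.

Thus both maps factor through $\cH$. The factorisation of $\theta^X$ is independent of $w_2$, by naturality for $\xi\to\xi(\pi,w_1,\infty)$. It is the characteristic class formula by which $I_0$ and $\kappa_2$ are defined in \cite[Proposition~3.6]{Da05}. The properties of $j$ follow from Lemma~\ref{lem:SS} and \eqref{eq:ks}. They characterise $j$, because $F_{0,4}$ is detected by the signature if $w_1=0$, and by $\ks$ if $w_1\ne0$.
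\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Row (i) is Theorem~\ref{thm:kreck}. Row (ii) follows, since the classes of simply connected spin $4$-manifolds are exactly the multiples of $[L_0]$.

We turn to (iii)--(v). Choose smoothings, and let $f\colon M_k\to M'_{k'}$ be a $2$-connected degree one normal map inducing $\phi$. By \eqref{eq:pullback}, $\phi$ is covered by an automorphism of $\xi$. After composing the smoothing of $M$ with this automorphism, $f$ induces the identity. By Theorem~\ref{thm:B}(c), the three relations are therefore $\xi$-bordism modulo $A^s(\xi)$, $A^h(\xi)$ and $\ker\rho$. We compute these groups using \eqref{eq:subgroups}.

Let $w_2\ne\infty$. Lemma~\ref{lem:SS} gives $\ker\rho=F_{2,2}$. In the topological category, Lemma~\ref{lem:factor} gives $A^X(\xi)=j(\ker\kappa^X)$. The smooth and topological normal types have the same Spivak type. Whether two smooth manifolds admit, after stabilisation, a (simple) homotopy equivalence inducing the identity matching does not depend on the category. Since every bordism class is represented by a smoothing, Theorem~\ref{thm:B}(c) shows that the smooth group $A^X(\xi)$ is the preimage of the topological one.

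Let $w_2=\infty$. Then $F_{3,1}=F_{0,4}$ is generated by $[\CP^2]$ and $\varepsilon$. It is detected by $\ks$ together with the signature if $w_1=0$, and by $\ks$ together with the Euler characteristic mod $2$ if $w_1\ne0$. A degree one normal map preserves the fundamental class in $H_4(\pi;\Z^{w_1})$ and the Euler characteristic mod $2$. In the oriented case it preserves the signature mod $8$, and it preserves the signature itself if its surgery obstruction vanishes. Hence
\[\ker\rho\le\langle\varepsilon,8[\CP^2]\rangle,\qquad A^s(\xi)\le A^h(\xi)\le\langle\varepsilon\rangle.\]
The homotopy equivalence $*\CP^2\to\CP^2$ shows that $\varepsilon\in A^s(\xi)$. The essential map $S^2\to\G/\OO$ extends over $\CP^2$. By the formula for $\ks$, the resulting smooth normal map changes the signature by an odd multiple of $8$. The normal map $K3\to S^4$ changes it by $\pm16$. So $8[\CP^2]\in\ker\rho$, and all the inclusions are equalities.

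Finally we prove (vi). Recall that $F_{3,1}$ is the kernel of $\Omega_4(\xi)\to H_4(\pi;\Z^{w_1})$. If $[M]-[M']\in F_{3,1}$, then its image in $\Omega_4(\xi(\pi,w_1,\infty))$ is the class of a simply connected manifold $K_0$. So $M\#\CP^2$ and $M'\#K_0\#\CP^2$ are bordant smoothings in that normal type. By Theorem~\ref{thm:kreck} they are stably isomorphic over $B\pi$, as required. Conversely, take an isomorphism as in (vi) and a smoothing of $M'$. The induced map $M\to B\pi$ pulls back $w_1$ and $w_2$ correctly, so it lifts to a smoothing. We can choose this lift so that the isomorphism preserves twisted fundamental classes. Then $[M]$ and $[M']$ agree in $H_4(\pi;\Z^{w_1})$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:A}(a) and (b)]
In the smooth category, \eqref{eq:ks} gives $\ell(x)\equiv\langle w_2,\kerv(x)\rangle$ mod $2$. Every pair satisfying this congruence occurs, by Lemma~\ref{lem:SS} and the normal map $K3\to S^4$. If $w_1=0$, then $\theta^X(x)$ has signature $8\ell(x)$. So it vanishes exactly when $\ell(x)=0$ and $\kappa^X_2(\kerv x)=0$, which gives (a). If $w_1\neq0$, the congruence determines $\ell(x)\in\Z/2$. So $\theta^X(x)=I_0(\langle w_2,\kerv x\rangle)+\kappa_2^X(\kerv x)$ depends only on $\kerv(x)$, and (b) follows from Lemma~\ref{lem:SS}.
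\end{proof}

\begin{remark}\label{rem:vi}
Let $\pi=\Z^4*\Z^4$ and $w_1=0$, and let $w_2$ be non-zero on the first factor and zero on the second. The differentials leaving $H_4(\pi;\Z)=\Z^2$ have only two possibly non-zero targets, both of exponent two. So there are smoothings $M$, $M'$ with fundamental classes $(4,0)$ and $(0,4)$. Interchanging the factors and applying (vi) to $M\#\CP^2$ and $M'\#\CP^2$, we find that $M\#K\cong M'\#K'$ for some simply connected $K,K'$. However, by the Kurosh subgroup theorem, an automorphism fixing $w_2$ preserves the conjugacy class of each factor. Hence $M$ and $M'$ are not $\xi$-bordant mod $F_{3,1}$.
\end{remark}

\section{Comparison of dimension four with higher dimensions}\label{sec:higher}

We now prove Theorem~\ref{thm:C}. The case $n=3$ reflects the fact that, in the homotopy classification of $6$-manifolds, the indeterminacy of $p_1$ depends on the cubic form \cite{Zh00}.

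\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $B$ be simply connected, and suppose that $\xi$-bordism mod $A$ is homotopy equivalence up to stabilisations. Then a smoothing representing $a\in A$ is homotopy equivalent up to stabilisations to any null-bordant smoothing. Since $n\ge3$, smoothings are isomorphisms on $H^2$. So the $n$-th power of every degree two class vanishes on a null-bordant smoothing. It follows that
\begin{equation}\label{eq:power}
\langle u^n,a\rangle=0\qquad\text{for all }a\in A\text{ and }u\in H^2(B;\Z).
\end{equation}
We derive a contradiction for a suitable $\xi$.

\emph{The case $n=3$.} Let $B=\CP^\infty\times\mathrm{BSpin}$, and let $u$ generate $H^2(B;\Z)$. By Wall \cite{Wa66}, there is a simply connected smooth spin $6$-manifold with the homology of $\CP^3$ and characteristic numbers $(u^3,p_1u)=(d,p)$ whenever $p\equiv4d$ mod $24$. Take $M=\CP^3$, with numbers $(1,4)$, and $M'$ with numbers $(1,28)$. The map $M'\to\CP^3$ given by $u$ is an isomorphism on cohomology, so it is a homotopy equivalence.

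Changing a smoothing changes the pair of numbers at most by a common sign. By \eqref{eq:power}, $A$ therefore contains a class with numbers $(0,24)$. Let $Z$ be a smoothing representing this class. Then $p_1(Z)$ takes the value $\pm24$ on a generator of $H_4(Z;\Z)$. On the other hand, $Z$ is homotopy equivalent up to stabilisations to the null-bordant smoothing $S^2\times S^4$. So this generator is represented by a sphere over which the Spivak fibration is trivial. The kernel of $\pi_4(\BO)\to\pi_4(\BG)$ has index $24$, and the generator of $\pi_4(\BO)$ has $p_1=\pm2$. Thus the value of $p_1$ is divisible by $48$, a contradiction.

\emph{The case $n\ge4$.} Let $\eta_0$ be the normal bundle of $\CP^n$. As $[\CP^n,\BG]$ is finite, we can add a positive multiple of the Hopf bundle to obtain $\eta_1$ with $J\eta_1\simeq J\eta_0$. Then $p_1(\eta_i)=a_iu^2$ with $a_0\ne a_1$. Define a bundle pair on $D=\CP^n\vee\CP^n\vee S^{2n}$ as follows. On the first two summands, put $\eta=\eta_1\vee\eta_0$ and $\eta'=\eta_0\vee\eta_1$. On the sphere let $\eta'$ be trivial. Choose $S^{2n}\to\G/\OO$ to have non-zero surgery obstruction if $n$ is even, and to be constant if $n$ is odd.

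The group $L_{2n}(\Z)$ is $\Z$ or $\Z/2$ in the two cases. So there are integers $d\ne0$ and $d'$ such that $d[\CP^n]+d'[S^{2n}]$ lies in $\ker\theta^h$, where $\CP^n$ is the first summand. Lemma~\ref{lem:realise} gives a homotopy equivalence $M\to M'$ and an $n$-connected map $M'\to D$ representing this class. The summand $S^{2n}$ does not affect normal $(n-1)$-types. So interchanging the other two summands shows that $M$ and $M'$ have the same normal type $\xi$. We obtain $\xi$ by factoring $\eta$ as $D\to B\to\BO$.

An $n$-connected map is bijective on $H^2$ and injective on $H^4$. So the second cohomology of each of $M$, $M'$ and $B$ has a basis $u_1,u_2$ such that $u_1u_2=0$ and $u_1^2,u_2^2$ are linearly independent. A basis with product zero is then unique up to order and signs. In both manifolds $u_1^n\ne0$ and $u_2^n=0$. The normal Pontryagin class is $a_1u_1^2+a_0u_2^2$ on $M$ and on $B$, and it is $a_0u_1^2+a_1u_2^2$ on $M'$. Therefore every smoothing of $M$ pulls $u_1$ back to $\pm u_1$, while every smoothing of $M'$ pulls it back to $\pm u_2$. So $\langle u_1^n,[M]-[M']\rangle\ne0$ for all smoothings, contradicting \eqref{eq:power}.
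\end{proof}

\section{Homotopy versus simple homotopy after stabilisation}\label{sec:simple}

In this section we prove Theorem~\ref{thm:D}. We work in the smooth category. Write $C_m=\Z/m$ and $G_m=C_m\times C_2$. The groups $C_2$, $\Z\times C_2$, $G_m$ and $\Z\times G_m$ carry the orientation character given by projection to the last factor, which we omit from the notation for $L$-groups.

We will find a normal map whose obstruction is non-zero in $L^h(\Z G_m)$ but zero in $L^p(\Z G_m)$, and multiply it by a circle. A circle factor is also the source of the examples in \cite{NNP23}. The main task is to convert the obstruction of one map into an invariant of the manifolds.

\subsection{A computation in $L$-theory}

We use the splitting theorems of Shaneson and Ranicki \cite{Sh69,Ra73,PR80} in the following form. Inclusion and product with $S^1$ give an isomorphism
\begin{equation}\label{eq:shaneson}
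L^s_d(\Z G)\oplus L^h_{d-1}(\Z G)\xrightarrow{\ \cong\ }L^s_d(\Z[\Z\times G]),
\end{equation}
and $S^1\times-\colon L^h_{d-1}(\Z G)\to L^h_d(\Z[\Z\times G])$ factors through $L^p_{d-1}(\Z G)$. For even $d$, let $\Arf$ denote the map to $L_d(\FF_2)=\Z/2$ induced by the mod $2$ augmentation. Recall that $L_{d+1}(\FF_2)=0$.

\begin{lemma}\label{lem:L}
Let $m\ge4$ be a power of two and let $d$ be even.
\begin{enumerate}[\normalfont(a)]
\item $L^p_{d+1}(\Z G_m)=0$.
\item Let $a\in L^h_d(\Z C_2)$ and $b\in L^h_{d+1}(\Z C_2)$. If $b+S^1\times a\in L^h_{d+1}(\Z[\Z\times C_2])$ maps to zero in $L^h_{d+1}(\Z G_m)$, then $\Arf(a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $\Z_{(2)}G_m$ is local with residue field $\FF_2$. We claim that its odd $L$-groups vanish. A quadratic formation represents zero if and only if, after stabilisation, its two lagrangians have a common lagrangian complement. Such a complement exists over $\FF_2$. With respect to a hyperbolic splitting along the first lagrangian, it is the graph of a map of the form $\chi\pm\chi^*$. Lifting $\chi$ gives a lagrangian over $\Z_{(2)}G_m$. It is still a common complement, because invertibility of a matrix is detected over the residue field. This proves the claim.

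By the localisation sequence \cite[Section~3.2]{Ra81}, every element of $L^p_{d+1}(\Z G_m)$ is therefore represented by a projective quadratic Poincar\'e complex $T$ whose homology has odd order. Multiplication by $2$ is a chain equivalence of $T$. Let $t$ generate $C_2$. The homotopy idempotents $(1\pm t)/2$ split $T$ as $T_+\oplus T_-$. Since $\bar t=-t$, duality interchanges the summands, and $T_+\otimes_{\Z G_m}T_+$ is acyclic. So the quadratic structure maps to zero on $T_+$, and the projection $T\to T_+$ is a null-cobordism.

(b) Let $R=\FF_2[C_4]$, with $C_4=\langle z\rangle$, and let $U=C_4\le R^\times=K_1(R)$. The group $R^\times$ has order $8$. So $R^\times/U\cong\Z/2$, generated by $z+1+z^{-1}$. The composite $\Z G_m\to\Z[C_4]\to R$ which sends $t$ to $1$ respects the involutions. All units of $\Z[C_4]$ are trivial, so taking determinants shows that $K_1(\Z G_m)$ maps into $U$. We obtain a map
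\[L^h_{d+1}(\Z G_m)\longrightarrow L^U_{d+1}(R)\]
to the $L$-group with torsions in $U$.

The image of $b$ comes from $L_{d+1}(\FF_2)=0$. The image of $S^1\times a$ depends only on $\Arf(a)$. In characteristic two the $L$-groups are $2$-periodic, compatibly with products. So it suffices to show that the map
\[\Z/2\cong S^1\times L_2(\Z)=L_3(\Z[\Z])\longrightarrow L_3^U(R)\]
is non-zero. Consider the Rothenberg sequence \cite[Part~I, Section~10]{Ra80}
\[L_4^h(R)\longrightarrow\widehat H^0(\Z/2;R^\times/U)\longrightarrow L^U_3(R).\]
The second map sends a unit to a contractible based complex with that torsion. The augmentation ideal of $R$ is nilpotent, so $L_4^h(R)\cong L_4^h(\FF_2)$ by \cite{Wa73}. Hence the first map is zero and the second is injective.

Now take the degree one normal map from $0$-surgery on the trefoil to $S^1\times S^2$. Its only homology kernel is the Alexander module. As $\operatorname{Wh}(\Z)=0$, its kernel complex is simple equivalent to the two-term complex over $\Z[z^{\pm1}]$ with differential $z-1+z^{-1}$. Over $R$ this complex is contractible, and its torsion generates $R^\times/U$. So its class in $L_3^U(R)$ is non-zero.
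\end{proof}

\subsection{An invariant of simple homotopy type}

Put $r=n-1$. A \emph{Wu structure} on a stable spherical fibration is a homotopy class of lifts to the fibre of the Wu class $v_n\colon\BG\to K(\Z/2,n)$. Here $v_n$ is normalised so that on the normal bundle of a manifold it is the usual Wu class. If Wu structures exist, they form a torsor over $H^r(-;\Z/2)$. A degree one normal map is a map over $\BG$, so Wu structures pull back along it.

Let $\Wu_*$ be the bordism theory of smooth manifolds with a Wu structure on the normal bundle. Its spectrum has finite type and, like $\mathrm{MO}$, becomes trivial on inverting $2$. So the groups $\Wu_q$ and $\Wu_q(\G/\OO)$ are finite $2$-groups. As in Section~\ref{sec:background}, taking the domain and the target of a normal map gives homomorphisms
\[\dom,\tar\colon\Wu_d(Y\times\G/\OO)\longrightarrow\Wu_d(Y).\]
They are natural in $Y$ and commute with $S^1\times-$. The surgery obstruction takes values in $L^X_d(\Z[\pi_1(Y)\times C_2])$, where the map to $C_2$ is the orientation character.

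We need the following results of Brown \cite[Section~1]{Br72}. After one universal choice, which we fix, a Wu structure $\omega$ on a $2r$-manifold $V$ determines a quadratic refinement $q_\omega\colon H\to\Z/4$ of the intersection form on $H=H^r(V;\Z/2)$, with these properties.
\begin{enumerate}[(B1)]
\item The Gauss sum $\beta(V,\omega)=|H|^{-1/2}\sum_{u\in H}i^{q_\omega(u)}$ defines a homomorphism from $\Wu_{2r}$ to the eighth roots of unity.
\item For $a\in H$ we have $q_{\omega+a}(u)=q_\omega(u)+2\langle a\smile u,[V]\rangle$.
\item For a degree one normal map $f\colon V'\to V$ we have $\beta(V',f^*\omega)=(-1)^{\Arf\theta(f)}\beta(V,\omega)$.
\end{enumerate}
Property (B3) holds because $q_{f^*\omega}$ restricts to $q_\omega$ on $f^*H$, and to twice Browder's form \cite[Chapter~III]{Bw72} on the orthogonal complement. The latter form represents the mod $2$ surgery obstruction \cite[Part~II]{Ra80}. If we sum (B1) over all Wu structures and use (B2), only the terms with $u=0$ survive. Hence
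\begin{equation}\label{eq:gauss}
\sum_\omega\beta(V,\omega)=|H^r(V;\Z/2)|^{1/2}.
\end{equation}

The next lemma lets us treat $BC_m$ as a circle when $m$ is large.

\begin{lemma}\label{lem:pro}
Let $k_*$ be a homology theory whose coefficient groups are finite $2$-groups and vanish in negative degrees. For each $d$ and each power of two $m_0\geq2$, the map $k_d(BC_m,S^1)\to k_d(BC_{m_0},S^1)$ is zero for all sufficiently large powers of two $m$.
\end{lemma}

\begin{proof}
The group $H_q(BC_m,S^1;\Z/2)$ vanishes for $q\le1$ and equals $H_q(C_m;\Z/2)$ for $q\ge2$. Every mod $2$ cohomology class of $C_m$ of degree at least two is a multiple of the generator in degree two, and this generator pulls back to zero on $C_{2m}$. So the claim holds for mod $2$ homology. Towers of abelian groups with the stated property are closed under subquotients and extensions. The claim follows for homology with coefficients in any finite $2$-group, and then for $k_*$ by the Atiyah--Hirzebruch spectral sequence.
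\end{proof}

The boundary map $\Wu_{2n}(BC_{m_0},S^1)\to\Wu_{2n-1}(S^1)$ factors through $\Wu_{2n}(BC_2,S^1)$. By Lemma~\ref{lem:pro} we can therefore fix a power of two $m_0\ge4$ for which $\Wu_{2n-1}(S^1)\to\Wu_{2n-1}(BC_{m_0})$ is injective. Since $\mathbb C^\times$ is divisible, there is a character
\[\lambda_0\colon\Wu_{2n-1}(BC_{m_0})\to\mathbb C^\times\quad\text{with}\quad\lambda_0(b+S^1\times a)=\beta(a)\]
for all $b\in\Wu_{2n-1}$ and $a\in\Wu_{2n-2}$. By Lemma~\ref{lem:pro} again, every sufficiently large power of two $m>m_0$ has the following property.
\begin{itemize}
\item[$(*)$] The image of $\Wu_{2n-1}(BC_m\times\G/\OO)$ in $\Wu_{2n-1}(BC_{m_0}\times\G/\OO)$ is contained in the image of $\Wu_{2n-1}(S^1\times\G/\OO)$.
\end{itemize}
Fix such an $m$.

Let $Z$ be a $2n$-manifold with a Wu structure $\omega$ and a map $c\colon Z\to S^1\times BC_m$. Write its bordism class as $z_0+S^1\times z_1$, where $z_i\in\Wu_{2n-i}(BC_m)$. Define $\lambda(Z,c,\omega)$ to be the value of $\lambda_0$ on the image of $z_1$. This is a bordism invariant.

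\begin{proposition}\label{prop:invariant}
If $f\colon Z'\to Z$ is a simple homotopy equivalence, then $\lambda(Z',cf,f^*\omega)=\lambda(Z,c,\omega)$.
\end{proposition}

\begin{proof}
Together with the normal invariant of $f$, the data on $Z$ give a class
\[y=y_0+S^1\times y_1\in\Wu_{2n}(S^1\times BC_m\times\G/\OO),\qquad y_i\in\Wu_{2n-i}(BC_m\times\G/\OO).\]
We have $\theta^s(y)=0$, so $\theta^h(y_1)=0$ by \eqref{eq:shaneson}. By $(*)$, the image of $y_1$ over $BC_{m_0}$ has the form $y_2+S^1\times y_3$, with $y_2\in\Wu_{2n-1}(\G/\OO)$ and $y_3\in\Wu_{2n-2}(\G/\OO)$. Lemma~\ref{lem:L}(b), applied to $G_{m_0}$, gives $\Arf\theta^h(y_3)=0$. By (B3),
\[\lambda(Z',cf,f^*\omega)=\beta(\dom y_3)=\beta(\tar y_3)=\lambda(Z,c,\omega).\qedhere\]
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $V=S^2\times\RP^{2n-4}$. Put $Y=V$ if $n\ge3$. If $n=2$, put $Y=S^2\times\RP^2$, which contains $V=S^2$ with trivial normal bundle. In both cases $\pi_1(Y)=C_2$, the manifold $Y$ is non-orientable, $v_n(Y)=0$, and $H^r(Y;\Z/2)\to H^r(V;\Z/2)$ is surjective. Let
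\[D=S^1\times BC_m\times Y.\]
Give $D$ the bundle pair in which $\eta'$ is pulled back from $\nu_Y$, and $g$ is the projection to $S^2$ followed by the essential map to $\G/\OO$. The normal map over $V$ is
\[V'=T^2\times\RP^{2n-4}\longrightarrow V.\]
It has Arf invariant one by the product formula \cite{RS71}, because $\RP^{2n-4}$ has odd Euler characteristic.

Let $x=[S^1\times S^1\times V]\in\Omega_{2n}(\eta')$, where the second circle maps to the generator of $C_m$. By Lemma~\ref{lem:L}(a), the obstruction of $S^1\times V'\to S^1\times V$ vanishes in $L^p_{2n-1}(\Z G_m)$. Hence $\theta^h(x)=0$. Lemma~\ref{lem:realise} gives an $n$-connected map $M'\to D$ representing $x$, and a homotopy equivalence $M\to M'$. Both manifolds are non-orientable, with fundamental group $\Z\times G_m$. Over $D$, they are bordant to $T^2\times V'$ and $T^2\times V$ respectively. The same is true of $M_k$ and $M'_{k'}$, and their maps to $D$ are $n$-connected.

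Call a map $c\colon D\to S^1\times BC_m$ \emph{admissible} if it induces an isomorphism from $\ker w_1\le\pi_1(D)$ to $\Z\times C_m$. For $Z=M_k$ or $Z=M'_{k'}$, set
\[\Sigma(Z,c)=\sum_\omega\lambda(Z,c|_Z,\omega),\]
where $\omega$ runs over all Wu structures on $Z$. We claim that for every admissible $c$,
\begin{equation}\label{eq:signs}
\Sigma(M_k,c)<0<\Sigma(M'_{k'},c).
\end{equation}

Since $H^r(D;\Z/2)\cong H^r(Z;\Z/2)$, we may sum over the Wu structures on $D$ instead. By bordism invariance we may then compute each term on $T^2\times V'$ or $T^2\times V$. As $m>m_0$, the map $\pi_1(D)\to\Z\times C_{m_0}$ induced by $c$ kills the factor $C_2$. So $T^2\times V\to S^1\times BC_{m_0}$ is homotopic to a composite
\[T^2\times V\longrightarrow T^2\xrightarrow{\ \alpha\ }T^2\longrightarrow S^1\times BC_{m_0}.\]
The degree $d$ of $\alpha$ is odd, because $c$ is admissible. The transverse preimage of a point of the second torus represents $d[V,\omega|_V]\in\Wu_{2r}$, and similarly for $V'$. Using (B3), we obtain
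\[\lambda(M'_{k'},c,\omega)=\beta(V,\omega|_V)^d,\qquad\lambda(M_k,c,\omega)=-\beta(V,\omega|_V)^d.\]
Each Wu structure on $V$ occurs as $\omega|_V$ the same positive number of times. By \eqref{eq:gauss}, the sum of $\beta$ over the Wu structures on $V$ is $1$ if $n=2$, and $2$ if $n\ge3$. On eighth roots of unity, the $d$-th power map is the restriction of a Galois automorphism. So the sum of the $d$-th powers has the same value. This proves \eqref{eq:signs}.

Suppose that $f\colon M_k\to M'_{k'}$ is a simple homotopy equivalence. Let $c'$ be the projection $D\to S^1\times BC_m$. Since $S^1\times BC_m$ is aspherical, $c'f$ extends to a map $c$ on $D$. This map is admissible, because $f$ preserves $w_1$. Pulling back along $f$ is a bijection on Wu structures. So Proposition~\ref{prop:invariant} gives $\Sigma(M_k,c)=\Sigma(M'_{k'},c')$, which contradicts \eqref{eq:signs}.
\end{proof}

\end{document}
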